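\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathcal F}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\mass}{\mathsf{mass}}
\newcommand{\inn}{\mathsf{int}}

\title{A Logarithmic Approximation for Weighted Bond Cover\\
and a Quadratic One for Weighted Treewidth Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In \textsc{Weighted $c$-Bond Cover}, one removes a vertex set of
minimum weight from a graph so that no $\theta_c$-minor remains. Kim, Lee, and
Thilikos approximated this problem within a factor that depends only on $c$.
W\l{}odarczyk extended their result, by a randomized algorithm, to deletion
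into any minor-closed class of treewidth at most $\eta$. Both factors are at
least doubly exponential in the parameter. We give a deterministic
$O(\log c)$-approximation for \textsc{Weighted $c$-Bond Cover} that runs in
uniformly polynomial time. This matches the best ratio known without weights.
For every minor-closed class of treewidth at most $\eta$, we also give a
randomized $O(\eta^2)$-approximation. The first algorithm rounds a family of
sparsity inequalities one weight scale at a time. The second samples from a
fractional cover of the graph by protrusions.
\end{abstract}

\noindent\textbf{Keywords:} Approximation algorithms, Bonds, Graph minors,
Treewidth, Weighted vertex deletion.

\section{Introduction}

Let $\F$ be a minor-closed graph class. An instance of \textsc{Weighted
$\F$-Vertex Deletion} is a graph $G$ with vertex weights $w$. A
\emph{solution} is a vertex set $X$ with $G-X\in\F$, and we seek one of minimum
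weight. Let $\theta_c$ consist of two vertices and $c$ parallel edges. When
$\F$ is the class of $\theta_c$-minor-free graphs, the problem is called
\textsc{Weighted $c$-Bond Cover}. Its cases $c=1,2,3$ are the weighted versions
of \textsc{Vertex Cover}, \textsc{Feedback Vertex Set}, and \textsc{Diamond
Hitting Set}. A constant ratio is now known whenever $\F$ has bounded treewidth.
This paper is about how that constant grows with $\F$.

\paragraph{Known results.}
Suppose that the graphs in $\F$ have treewidth at most $\eta$. For unit weights,
Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS} obtained a constant ratio.
Gupta, Lee, Li, Manurangsi, and W\l{}odarczyk~\cite{GLLMW} reduced it to
$O(\log\eta)$, and whether an absolute constant is possible remains
open~\cite{SW}. Both algorithms depend on small separators being cheap to
delete, which fails under weights.

With weights, the ratio $2$ is known for $c=2$~\cite{BBF,BG} and the ratio $9$
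for $c=3$~\cite{FJP}. Agrawal, Lokshtanov, Misra, Saurabh, and
Zehavi~\cite{ALMSZ} handled every class of bounded treewidth, with ratio
$O(\log^{1.5}n)$ by a randomized algorithm and $O(\log^2n)$ deterministically.
Kim, Lee, and Thilikos~\cite{KLT} gave the first constant ratio for every $c$, in
time $O_c(n^{O(1)})$. The bound that their proof yields is at least doubly
exponential in $c$. W\l{}odarczyk~\cite{W} then found a randomized
constant-factor approximation for every class of bounded treewidth, running in
time $O_\F(n^{O(\eta)})$. He notes that its factor is at least doubly
exponential in $\eta$. To our knowledge these are the best previous bounds; see
Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Class $\F$ & Unweighted & Weighted, previous & Weighted, here\\\hline
$\theta_c$-minor-free & $O(\log c)$~\cite{GLLMW}
 & $\ge$ doubly exponential~\cite{KLT} & $O(\log c)$\\\hline
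Treewidth $\le\eta$ & $O(\log\eta)$~\cite{GLLMW}
 & $\ge$ doubly exponential$^*$~\cite{W} & $O(\eta^2)^*$\\\hline
\end{tabular}
\caption{Proved ratios independent of $n$. A star marks a randomized algorithm.}
\label{tab}
\end{table}

\paragraph{Our results and the main ideas.}
Throughout, $O(\cdot)$ without a subscript hides an absolute constant, and a
subscript indicates a computable dependence.

\begin{theorem}\label{thm:bond}
For every $c\ge2$, \textsc{Weighted $c$-Bond Cover} has a deterministic
$O(\log c)$-approximation running in time $O_c(n^{O(1)})$. The same ratio is
achievable, in time $O_{\F,c}(n^{O(1)})$, for every minor-closed class $\F$ that
excludes $\theta_c$.
\end{theorem}

\begin{theorem}\label{thm:tw}
Let $\F$ be a minor-closed class of treewidth at most $\eta$, where $\eta\ge1$.
A randomized algorithm running in time $O_\F(n^{O(\eta)})$ finds a solution to
\textsc{Weighted $\F$-Vertex Deletion} whose expected weight is $O(\eta^2)$ times
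the optimum.
\end{theorem}

In both cases it suffices to reach \emph{some} bounded treewidth cheaply, since
dynamic programming can finish the job.

For Theorem~\ref{thm:bond} we repeatedly improve a solution $X$ by separating
its vertices, a scheme due to Gupta et al.~\cite{GLLMW}. They delete the bags of
a tree decomposition along the way. We cannot afford this, so we keep such
vertices as \emph{hubs} and remove the connections between hubs that could
raise the treewidth. A fractional version of the sparsity argument
of~\cite{KLT} shows that there are few such connections. We treat the vertices
of $X$ in widely spaced weight classes, so that each vertex of an optimal
solution is charged for only a constant number of classes.

For Theorem~\ref{thm:tw} we follow W\l{}odarczyk~\cite{W} in sampling a
protrusion and a subset of it, with probability inversely proportional to the
weight of the subset. His analysis loses in two places. Only a $2^{-O(\eta)}$
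fraction of his protrusions is guaranteed to meet the optimum, and the type of
the optimum inside the protrusion has to be guessed. We use an optimal
fractional cover by protrusions, for which the fraction is $1/20$. Instead of
guessing a type, we delete every set within a random budget that changes the
connectivity between boundary vertices. A dimension argument bounds the number
of these deletions by $O(\eta^2)$.

Sections~\ref{sec:part} and~\ref{sec:comp} prove Theorem~\ref{thm:bond}.
Sections~\ref{sec:struct} and~\ref{sec:sample} prove Theorem~\ref{thm:tw} and
can be read directly after Section~\ref{sec:pre}.

\section{Definitions and preliminary results}\label{sec:pre}

Graphs may have parallel edges, which are counted with multiplicity, but no
loops. Weights are positive rationals; vertices of weight zero can be deleted
in advance. We write $n$ for the input length and $\opt$ for the minimum weight
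of a solution, and we fix an optimal solution $X^\star$. The class $\F$ is
non-empty and is given by its finitely many forbidden minors.

A \emph{separation} of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge
between $L\setminus R$ and $R\setminus L$. Its \emph{order} is $|L\cap R|$. It
\emph{balances} a set $T$ if $|T\setminus L|,|T\setminus R|\le\frac23|T|$. Let
$\kappa_G(P,Q)$ be the maximum number of vertex-disjoint $P$--$Q$ paths,
one-vertex paths included. By Menger's theorem, this is the minimum order of a
separation with $P\subseteq L$ and $Q\subseteq R$. An \emph{$s$-separator} of a
multiset $T$ of vertices is a vertex set whose removal leaves at most $s$
elements of $T$ in each component.

\paragraph{Treewidth.}
We use the following standard facts; see~\cite{Book,GLLMW,FLMS}.

\begin{proposition}\label{prop:tw}
Let $\tw(G)<q$.
\begin{enumerate}
\item[(i)] Every vertex set is balanced by a separation of order at most $q$.
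\item[(ii)] For $s\ge1$, every multiset $T$ has an $s$-separator of size at most
$q|T|/s$.
\item[(iii)] Every vertex set $M$ lies in a set $Z$ with $|Z|\le2q|M|$ such that
each component of $G-Z$ has at most $2q$ neighbors.
\end{enumerate}
These objects can be computed in time $O_q(n^{O(1)})$.
\end{proposition}

Weighted optimization over sets definable in monadic second-order logic is
tractable on graphs of bounded treewidth~\cite{ALS,Bod}. Applying this to $G-Y$
gives the next statement.

\begin{proposition}\label{prop:finish}
Given $Y$ with $\tw(G-Y)\le t$, a solution of weight at most $w(Y)+\opt$ can be
computed in time $O_{\F,t}(n^{O(1)})$.
\end{proposition}

\paragraph{Bonds.}
A graph is $\theta_c$-minor-free exactly when any two disjoint connected vertex
sets are joined by fewer than $c$ edges. Such a graph has treewidth less than
$2c$~\cite{BLTT,KLT}.

\begin{lemma}\label{lem:sparse}
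Let $\mathcal C$ be a family of $p$ disjoint connected sets in a
$\theta_c$-minor-free graph.
\begin{enumerate}
\item[(i)] At most $cp$ edges join different members of $\mathcal C$.
\item[(ii)] Let $\mathcal D$ be a family of disjoint connected sets outside
$\bigcup\mathcal C$, each adjacent to at least two members of $\mathcal C$. Then
$|\mathcal D|\le cp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), contract the members of $\mathcal C$, delete all other vertices, and
take a maximal spanning forest. Its fundamental cuts cover all edges, and each
has fewer than $c$ edges. For (ii), merge every member of $\mathcal D$ into an
adjacent member of $\mathcal C$ and apply (i).
\end{proof}

\section{Shallow partitions}\label{sec:part}

Fix $r>0$ and $x\colon V(G)\to[0,r]$, and put
$\mass(U)=\sum_{v\in U}w(v)x_v$. Give an edge $uv$ the length $x_u+x_v$, and let
$d$ be the resulting distance. For a path $P$, let $x(P)$ be the sum of $x$ over
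its vertices. This is at most the larger of $r$ and the length of $P$.

An \emph{$r$-partition} is a partition of $V(G)$ together with a set $D$ that
contains an end of every edge between different parts. Each part $C$ must have a
\emph{center} within distance $2r$, in $G[C]$, of all its vertices. The
\emph{cost} is $w(D)$. The vertices of $D$ still belong to their parts.

Suppose that $|f(u)-f(v)|\le a(x_u+x_v)$ on every edge $uv$; we also allow
$f=\infty$ on entire components. A threshold $\tau$ \emph{hits} $v$ if
$|f(v)-\tau|\le ax_v$. Every edge $uv$ with $f(u)\le\tau<f(v)$ then has a hit
end. The next proof adapts region growing~\cite{GVY} and the cones of Elkin,
Emek, Spielman, and Teng~\cite{EEST}.

\begin{lemma}\label{lem:cone}
Suppose that every vertex is within distance $r$ of a set $S$, and that each
member of $S$ has at most $m$ members of $S$ within distance $5r$. In polynomial
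time one can find an $r$-partition with centers in $S$ and cost at most
$5\ln(4m+1)\,\mass(V(G))/r$.
\end{lemma}
\begin{proof}
Assign every vertex to a nearest member of $S$. Let $s\in S$ receive the largest
mass $\mu$. Consider $f(v)=d(v,s)-d(v,S)$, with $a=2$. For $0\le\tau\le r$, let
$C_\tau=\{v:f(v)\le\tau\}$ and let $H_\tau$ be the set of hit vertices. We claim
that some $\tau$ satisfies
\begin{equation}\label{eq:cone}
w(H_\tau)\le\frac{5\ln(4m+1)}r\,\mass(C_\tau\cup H_\tau).
\end{equation}
Put $\varphi(\tau)=\mu+\int_0^\tau w(H_t)\,dt$. A hit vertex has $f(v)\le3r$, so
it is assigned to a member of $S$ within distance $5r$ of $s$. Hence
$\varphi(r)\le(4m+1)\mu$. If $\mu=0$, some $\tau$ has $w(H_\tau)=0$. Otherwise,
integrating $\varphi'/\varphi$ shows that some $\tau$ has
$w(H_\tau)\le\varphi(\tau)\ln(4m+1)/r$. All vertices assigned to $s$ lie in
$C_\tau$, and all vertices hit by a threshold $t\le\tau$ lie in
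$C_\tau\cup H_\tau$. Thus $\varphi(\tau)\le5\mass(C_\tau\cup H_\tau)$, which
proves the claim. There are only $O(n)$ different pairs $(C_\tau,H_\tau)$, so we
can find the best one.

Along a shortest path toward $s$, the function $f$ does not increase. So
$C_\tau$ is a valid part with center $s$. Along a shortest path toward $S$, it
does not decrease. So $G-C_\tau$ and $S\setminus C_\tau$ again satisfy the
hypotheses. Add $H_\tau$ to $D$, reset its weights to zero, and recurse on
$G-C_\tau$. The mass on the right of~\eqref{eq:cone} is never charged again.
\end{proof}

\begin{lemma}\label{lem:partition}
In a $\theta_c$-minor-free graph $G$, where $c\ge2$, an $r$-partition of cost
$O(\log c)\,\mass(V(G))/r$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Assume that $G$ is connected, and let $f$ be the distance from a fixed root,
with $a=1$. By averaging, there is a $\tau\in(0,r]$ such that the thresholds
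$\tau,\tau+r,\tau+2r,\dots$ hit vertices of total weight at most
$2\mass(V(G))/r$. Find it by enumeration and put these vertices in $D$.

The thresholds cut $G$ into layers. In the first layer, let $S$ consist of the
root. In a component $K$ of a later layer, let $S$ consist of the vertices with a
neighbor in an earlier layer. The union of the earlier layers is connected, so
$|S|<c$. Following a shortest path to the root shows that each vertex of $K$ is
within distance $r$ of $S$ in $K$. Apply Lemma~\ref{lem:cone} with $m=c$ to every
component of every layer.
\end{proof}

We also need a weighted form of Lee's algorithm for subset
separators~\cite{Lee}. We include a proof for completeness.

\begin{lemma}\label{lem:subset}
Given $T\subseteq V(G)$ and $s\ge2$, one can find in polynomial time a
$2s$-separator of $T$ whose weight is $O(\log s)$ times the minimum weight of an
$s$-separator of $T$.
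\end{lemma}
\begin{proof}
Let $\delta_x(u,v)$ be the minimum of $x(P)$ over all $u$--$v$ paths. Minimize
$\mass(V(G))$ over $x\ge0$ subject to
$\sum_{v\in T}\max\{0,1-\delta_x(u,v)\}\le s$ for all $u\in T$. With auxiliary
distance variables, this is a linear program of polynomial size. The indicator
of any $s$-separator is feasible.

Put $r=1/10$ and delete the vertices with $x_v>r$. Each member of $T$ now has at
most $2s$ members of $T$ within distance $5r$. For $f=d(\cdot,T)$ and $a=1$,
choose $\tau\in[0,r]$ that hits weight at most $2\mass(V(G))/r$, and delete the
hit vertices. Apply Lemma~\ref{lem:cone} to the graph induced by $\{f\le\tau\}$,
with the members of $T$ in it as $S$, and delete the resulting set $D$. Every
remaining component that meets $T$ lies in one part, and so contains at most $2s$
members of $T$.
\end{proof}

\section{Compressing a bond cover}\label{sec:comp}

In this section $\F$ excludes $\theta_c$, where $c\ge2$. Consider $p$
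vertex-disjoint rooted trees in $G$. Call an edge of $G$ \emph{crossing} if it
joins two of these trees, and let $P_v$ be the tree path from $v$ to its root.
The associated \emph{tree inequality} is
\begin{equation}\label{eq:tree}
\sum_{uv\text{ crossing}}\bigl(1-x(P_u)-x(P_v)\bigr)\le cp.
\end{equation}
The indicator of every solution satisfies it. Indeed, in each tree the vertices
whose root paths avoid the solution form a connected or empty set. The positive
terms correspond to edges between these sets, and Lemma~\ref{lem:sparse}(i)
bounds their number.

Call the trees \emph{shallow} if $x(P_v)\le1/4$ for all their vertices. If $p$
shallow trees have more than $2cp$ crossing edges, then $x$
violates~\eqref{eq:tree}.

\begin{lemma}\label{lem:compress}
Given a solution $X$ and a rational $x\in[0,1]^{V(G)}$, one can find in time
$O_c(n^{O(1)})$ either a tree inequality violated by $x$, or a set $Y$ with
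$\tw(G-Y)\le c^{O(1)}$ and
\[
w(Y)\le\tfrac78w(X)+O(\log c)\bigl(\mass(V(G))+\opt\bigr).
\]
\end{lemma}
\begin{proof}
Set
\[
r=1/120,\qquad q=4c^2,\qquad \rho=\gamma q^6,\qquad k=\rho^2,
\]
where $\gamma$ is a sufficiently large absolute integer. We construct
polynomially many families of shallow trees. If one of them violates its
inequality, we stop. We may therefore assume the bound $2cp$ for each of them.
To \emph{mark} a vertex means to put it in $Y$. A marked vertex stays in our
auxiliary graphs unless we say otherwise.

\medskip\noindent\textbf{Weight classes.}
Mark the vertices with $x_v>r$ and remove them from all further steps. Sort the
remaining vertices of $X$ into the weight intervals $(\rho^{i-1},\rho^i]$. Let
$X'$ consist of those with even $i$ or those with odd $i$, whichever weigh more.
Mark and remove the others. Then $X'=X_1\cup\dots\cup X_\ell$, where the weights
in $X_j$ lie in $(\lambda_j/\rho,\lambda_j]$ and $\lambda_{j+1}=\lambda_j/k$.
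Classes may be empty. With $n_j=|X_1\cup\dots\cup X_j|$, we have
\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_j\lambda_jn_j\le2\sum_j\lambda_j|X_j|\le2\rho\,w(X).
\end{equation}

\medskip\noindent\textbf{The base graph.}
Apply Lemma~\ref{lem:partition} to what remains of $G-X$. Mark its set $D$ and
remove the edges between different parts. Order $X'$ by non-increasing weight.
If a part has a neighbor in $X'$, call the first such neighbor its
\emph{owner}. The \emph{base graph} $B$ contains all remaining vertices, the edges
inside parts, and the edges between each part and its owner. Two vertices of a
part are joined in it by a path $P$ with $x(P)\le4r$. Hence two vertices of a
component of $B$ are joined in $B$ by a path with $x(P)\le10r$.

A part $K$ and its owner $u$ give two shallow trees, so at most $4c$ edges join
them. Let $P,Q$ be disjoint connected subsets of $K\cup\{u\}$ with $u\in P$.
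Each component of $P\setminus\{u\}$ is adjacent to $u$ and sends at most $c-1$
edges to $Q$. So at most $4c(c-1)<q$ edges join $P$ and $Q$. Every block of $B$
that has an edge lies in one part together with its owner, if any. It follows
that
\[
B\text{ is $\theta_q$-minor-free}\qquad\text{and}\qquad\tw(B)\le2c<q.
\]

Call the remaining edges outside $B$ \emph{red}. A red edge either joins two
vertices of $X'$, or joins a vertex $u\in X'$ to a part with an earlier owner.
Its \emph{payer} is the later end in the first case and $u$ in the second. To
\emph{drop} a red edge, we remove it and mark its payer. Let $E_j$ be the set of
red edges with payer in $X_j$, and let $T_j$ be the set of their ends. These
edges run between the $n_j$ components of $B$ that meet $X_1\cup\dots\cup X_j$,
and those components have shallow spanning trees. Thus
\begin{equation}\label{eq:T}
|T_j|\le2|E_j|\le4cn_j\le qn_j.
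\end{equation}

\medskip\noindent\textbf{Processing a class.}
Start with $Z_0=T_0=Y_0=\emptyset$. For $j=1,\dots,\ell$, perform the following
four steps.

\smallskip\noindent\emph{Step 1: hubs.}
Take a $k$-separator $M_j$ in $B$ of the multiset of ends of $E_j$, with
$|M_j|\le q^2n_j/k$. Apply Proposition~\ref{prop:tw}(iii) in $B$ to obtain
$Z_j\supseteq M_j\cup Z_{j-1}\cup T_{j-1}\cup Y_{j-1}$. Call the vertices of
$Z_j$ \emph{hubs} and the components of $B-Z_j$ \emph{atoms}. An atom contains at
most $k$ ends of edges of $E_j$, counted with multiplicity, and has at most $2q$
neighbors in $B$. It is \emph{linking} if it has at least two neighbors in $B$.
By Lemma~\ref{lem:sparse}, there are at most $q|Z_j|$ linking atoms, and at most
$q(q+1)|Z_j|$ edges of $B$ join them to hubs.

\smallskip\noindent\emph{Step 2: a buffer.}
The \emph{level} of a component of $B$ is the minimum number of edges of $E_j$ on
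a path in $B+E_j$ from it to a hub, or $\infty$ if there is no such path.
Consider the edges of $E_j$ between levels $0$ and $1$, and those between levels
$2$ and $3$. Their payers form two disjoint subsets of $X_j$. Choose
$i\in\{0,2\}$ such that the payers between levels $i$ and $i+1$ weigh at most
$w(X_j)/2$, and drop these edges.

\smallskip\noindent\emph{Step 3: zones.}
Span the components of level $0$ by a forest in $B$ whose roots are the hubs,
joining each vertex to a hub by a path that minimizes $x(P)$. A subtree hanging
from a hub lies in one atom. If that atom is linking, detach the subtree and
root it at its top vertex. This gives at most $2q^2|Z_j|$ trees. If $i=2$, attach
each component of level $1$, and then each of level $2$, to the preceding level by
one edge of $E_j$. Span the component by a tree of minimum $x$-paths from the end
of that edge. All root paths satisfy $x(P)\le30r=1/4$. Drop the edges of $E_j$
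that join different trees. Their number is at most
\begin{equation}\label{eq:drop}
2c\cdot2q^2|Z_j|\le q^3|Z_j|.
\end{equation}
Let $E_j^*$ be the set of edges of $E_j$ that have not been dropped.

The \emph{zone} of a hub is the vertex set of its tree. The zone of a linking
atom is the union of the trees rooted in it. All other vertices form one outer
zone. Each atom, and each edge of $E_j^*$, lies within a single zone.

\smallskip\noindent\emph{Step 4: separation.}
Let $\Gamma_j=(B+E_j^*)-Z_j$, and call the vertices of $T_j\setminus Z_j$ its
\emph{terminals}. Apply Lemma~\ref{lem:subset} to them with $s=k^2$. Shrink the
result to an inclusion-minimal $2k^2$-separator $Y_j$, and mark $Y_j$.

\smallskip
This completes the construction of $Y$. We bound its weight first.

\begin{claim}\label{cl:size}
For any $s\ge1$, an inclusion-minimal $s$-separator $U$ of the terminals of
$\Gamma_j$ has at most $2q^2n_j$ vertices.
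\end{claim}
\begin{proof}[Proof of Claim]
By minimality, a non-terminal $u\in U$ is adjacent to two components of
$\Gamma_j-U$ that contain terminals. In each of them, follow a path from $u$ to
the first terminal. These paths use no red edge. So $u$ is adjacent in $B$ to two
components of $B-Z_j-U$ that contain terminals. There are at most $|T_j|$ such
components. Lemma~\ref{lem:sparse}(ii) gives $|U|\le(q+1)|T_j|$, and
\eqref{eq:T} applies.
\end{proof}

\begin{claim}\label{cl:cost}
$\sum_jw(Y_j)\le O(\log\rho)\bigl(\opt+q^2w(X)/\rho\bigr)$.
\end{claim}
\begin{proof}[Proof of Claim]
We exhibit a cheap $k^2$-separator of the terminals of $\Gamma_j$. The graph
$\Gamma_j-X^\star$ has treewidth less than $q$. So it has a $k^2$-separator $M$ of
its terminals with $|M|\le q^2n_j/k^2$. Start with
$M\cup(X^\star\cap V(\Gamma_j))$.

Consider each $v\in M$, and each $v\in X^\star\cap V(\Gamma_j)$ with
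$w(v)>k\lambda_j$. Replace $v$ by the payers of all red edges of $\Gamma_j$
incident with the atom of $v$. These are at most $k$ vertices, of total weight at
most $k\lambda_j$. Their removal disconnects the atom from the rest of
$\Gamma_j$, and the atom has at most $k$ terminals. The components outside these
atoms avoid $M\cup X^\star$. So the new set is still a $k^2$-separator.

Pass to an inclusion-minimal $k^2$-separator inside it. By Claim~\ref{cl:size},
its vertices of weight at most $\lambda_j/k$ contribute at most
$2q^2n_j\lambda_j/k$. Its total weight is therefore at most
\[
\frac{3q^2\lambda_jn_j}{k}
+\sum_{v\in X^\star:\ w(v)>\lambda_j/k}\min\{w(v),k\lambda_j\}.
\]
Now fix $v\in X^\star$ and sum over $j$. At most two indices satisfy
$w(v)/k\le\lambda_j<kw(v)$. The later indices contribute a geometric series of sum
at most $2w(v)$. So the separators weigh at most $3q^2\Lambda/k+4\opt$ in total.
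The claim follows from~\eqref{eq:Lambda} and Lemma~\ref{lem:subset}.
\end{proof}

By Claim~\ref{cl:size} and~\eqref{eq:T}, with $n_0=0$,
\[
|Z_j|\le2q\bigl(q^2n_j/k+|Z_{j-1}|+3q^2n_{j-1}\bigr).
\]
Hence $\sigma=\sum_j\lambda_j|Z_j|$ satisfies
$\sigma\le(2q/k)(\sigma+4q^2\Lambda)$, and so $\sigma\le16q^3\Lambda/k$. By
\eqref{eq:Lambda} and~\eqref{eq:drop}, all executions of Step~3 together mark
weight at most $q^3\sigma\le32w(X)/\gamma$.

The choice of parity and all executions of Step~2 together mark weight at most
$\frac34w(X)$. The vertices with $x_v>r$ and the set $D$ cost
$O(\log c)\,\mass(V(G))$. For large $\gamma$, the multiples of $w(X)$ from Step~3
and from Claim~\ref{cl:cost} add up to at most $w(X)/8$, for every $c$. Since
$\log\rho=O(\log c)$, the bound on $w(Y)$ follows.

\medskip\noindent\textbf{The treewidth.}
The graph $G-Y$ is a subgraph of
$G^*=(B+E_1^*+\dots+E_\ell^*)-(Y_1\cup\dots\cup Y_\ell)$. The \emph{torso} of a
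graph on a vertex set $Z$ is the simple graph on $Z$ in which two vertices are
adjacent if they are joined by a path with no internal vertex in $Z$. Put
$Z_{\ell+1}=V(B)$. Let $B_j$ be the torso of $B$ on $Z_j$, and let $J_j$ be the
torso of $G^*$ on $Z_j\cap V(G^*)$. Thus $\tw(J_{\ell+1})=\tw(G^*)$. Also
$\tw(B_j)<2q^2$: in a tree decomposition of $B$, replace each vertex outside
$Z_j$ by the neighbors of its atom.

\begin{claim}\label{cl:zone}
If a component of $\Gamma_j$ has at least two neighbors in $B+E_j^*$, then they
are all neighbors in $B$ of one atom. In particular, there are at most $2q$ of
them.
\end{claim}
\begin{proof}[Proof of Claim]
The component lies in one zone. In the outer zone it has no neighbor. In the
zone of a hub, that hub is its only possible neighbor. The zone of a linking atom
$A$ contains no hub, and its atoms other than $A$ are entire components of $B$.
In that case every neighbor belongs to $N_B(A)$.
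\end{proof}

\begin{claim}\label{cl:torso}
For $0\le j\le\ell$, each edge of $J_{j+1}$ is an edge of
$B_{j+1}+E_1^*+\dots+E_j^*$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $i>j$, and take a path in $B+E_1^*+\dots+E_i^*$ that meets $Z_{j+1}$ exactly
in its ends. Cut it at its vertices in $Z_i$, and consider a segment that uses
$E_i^*$. It has an internal vertex, because distinct hubs lie in distinct zones.
It uses no red edge of an earlier class, because such edges have both ends in
$Z_i$. Its interior thus lies in one component of $\Gamma_i$. By
Claim~\ref{cl:zone}, we can replace it by a path of $B$ with interior outside
$Z_i\supseteq Z_{j+1}$. Do this for all such segments, and shorten the resulting
walk to a path.

Applying this for $i=\ell,\dots,j+1$ leaves only red edges of classes at most $j$.
These have both ends in $Z_{j+1}$. So the final path is a single red edge or a
path of $B$.
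\end{proof}

In particular, $\tw(J_1)<2q^2$. For $j\ge1$, let $Q$ be a component of
$J_{j+1}-Z_j$. By Claim~\ref{cl:torso}, an edge of $J_{j+1}$ incident with $Q$
either belongs to $E_j^*$ or represents a path of $B$ with interior outside
$Z_j\cup Y_j$. So $Q$ lies in one component of $\Gamma_j-Y_j$. It therefore has at
most $2k^2$ terminals and, by Claim~\ref{cl:zone}, at most $2q$ neighbors.
Without its terminals, $Q$ is a subgraph of $B_{j+1}$.

Take a tree decomposition of this subgraph, and add the terminals and the
neighbors of $Q$ to all bags. The neighbors form a clique in $J_j$, so we can
attach the result to a tree decomposition of $J_j$. Doing so for every $Q$ gives
\[
\tw(J_{j+1})\le\max\{\tw(J_j),\,2q^2+2k^2+2q\}.
\]
By induction, $\tw(G-Y)\le2q^2+2k^2+2q=c^{O(1)}$.
\end{proof}

We do not need to separate all tree inequalities. The round-or-cut
method~\cite{CFLP} suffices.

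\begin{proof}[Proof of Theorem~\ref{thm:bond}]
Assume that $G\notin\F$, which can be tested by~\cite{Bod} and
Proposition~\ref{prop:finish}. Let $X$ be a solution, initially $V(G)$. For
$\beta>0$, consider the polytope of all $x\in[0,1]^{V(G)}$ that satisfy
$\sum_vw(v)x_v\le\beta$ and all tree inequalities. These inequalities have
integer coefficients of polynomial size. Run the ellipsoid method for testing
non-emptiness~\cite{GLS}. At each query, check the bounds on $x$ and the budget,
and then call Lemma~\ref{lem:compress}. Stop as soon as the lemma returns a set
$Y$. If $\beta\ge\opt$, the polytope contains the indicator of $X^\star$. It
cannot be declared empty, so a set $Y$ is returned after polynomially many
queries.

Let $w_{\min}$ be the least vertex weight. Try all values
$\beta=2^iw_{\min}\le2w(V(G))$ with $i\ge0$; one of them lies in
$[\opt,2\opt]$. Apply Proposition~\ref{prop:finish} to each returned set, and keep
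the lightest solution. Its weight is at most $\frac78w(X)+O(\log c)\,\opt$. After
$O(1+\log(w(V(G))/w_{\min}))$ repetitions, we have a solution of weight
$O(\log c)\,\opt$.
\end{proof}

\section{A covering lemma}\label{sec:struct}

From now on, $\F$ has treewidth at most $\eta$. Put $h=\eta+1$ and $b=9h$.

\paragraph{Cores and pieces.}
A \emph{core} is a well-linked set $W$ of $400h$ vertices, meaning that every
separation $(L,R)$ satisfies $\min\{|W\cap L|,|W\cap R|\}\le|L\cap R|$. Every
graph has a well-linked set of size $\tw(G)+1$~\cite{Reed,HW}, and subsets of
well-linked sets are well-linked. So a graph without a core has treewidth less
than $400h$. A core of a subgraph of $G$ is a core of $G$.

For a vertex set $S$ with $|S|\le b$, let $C_S$ be the union of those components
of $G-S$ that contain at most $b$ vertices of every core. We call
$H_S=G[C_S\cup S]$ a \emph{piece}. Every core $W$ satisfies
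\begin{equation}\label{eq:piece}
|W\cap V(H_S)|\le b.
\end{equation}
Otherwise, add components of $C_S$ to $S$ until the number of vertices of $W$
first exceeds $b$. It is then at most $2b$. This gives a separation of order at
most $b$ with more than $b$ vertices of $W$ on both sides, a contradiction. All
cores and pieces can be listed by brute force in time $n^{O(h)}$.

\paragraph{Witnesses.}
For an edge set $F$, let $V(F)$ be the set of its ends. Let $\partial F$ consist
of the vertices of $V(F)$ that are incident with an edge outside $F$, and put
$\inn(F)=V(F)\setminus\partial F$. We say that $F$ \emph{avoids} $A$ if
$V(F)\cap A=\emptyset$. If $|\partial F|\le b$, then every core $W$ satisfies
\begin{equation}\label{eq:gap}
|W\cap V(F)|\le b\qquad\text{or}\qquad|W\cap\inn(F)|\ge391h.
\end{equation}
This follows from the separation $(V(F),V(G)\setminus\inn(F))$.

The analysis will follow a shrinking subset of $X^\star$. It need not remain a
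solution, but it keeps two properties of one. A vertex set $A$ is a
\emph{witness} in $G$ if the following hold.
\begin{itemize}
\item[(W1)] Every subset of the open neighborhood $N(A)$ is balanced by a
separation of $G-A$ of order at most $h$.
\item[(W2)] If $F$ avoids $A$ and $|\partial F|\le b$, then $|W\cap V(F)|\le b$ for
every core $W$.
\end{itemize}
An edge set $F$ as in (W2) is contained in the piece $H_{\partial F}$.

\begin{lemma}\label{lem:split}
Let $A$ be a witness and let $F$ avoid $A$. Then $F$ is covered by at most
$\max\{1,|\partial F|/h-2\}$ edge sets that avoid $A$ and have boundary of size at
most $b$. Consequently, every core $W$ satisfies
\begin{equation}\label{eq:linear}
|W\cap V(F)|\le9\max\{h,|\partial F|\}.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $s=|\partial F|$ and may assume that $s>9h$. Suppose first
that $G-A$ has a separation $(L,R)$ of order less than $s$ with
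$V(F)\subseteq L$ and $N(A)\subseteq R$. Then $E(G[L])$ contains $F$, avoids $A$,
and has its boundary in $L\cap R$. Apply induction to it.

Otherwise, $G-A$ contains $s$ disjoint paths from $V(F)$ to $N(A)$. Each of them
meets $\partial F$, so we may take them to link $\partial F$ to a set
$T\subseteq N(A)$ of size $s$. Let $(L,R)$ balance $T$ as in (W1). At most $h$ of
the paths meet $L\cap R$. Hence $\partial F\setminus L$ and
$\partial F\setminus R$ both have size at most $2s/3+h$. Split $F$ into
$F_1=F\cap E(G[L])$ and $F_2=F\setminus F_1$. Their boundary sizes satisfy
\[
s_1,s_2\le2s/3+2h\le s-h,\qquad s_1+s_2\le s+2h.
\]
By induction, we need at most
$\max\{1,s_1/h-2\}+\max\{1,s_2/h-2\}\le s/h-2$ sets. Applying (W2) to each of them
gives~\eqref{eq:linear}.
\end{proof}

A \emph{fractional cover} assigns a number $z_S\ge0$ to each piece $H_S$, so that
the pieces containing any given edge receive a total of at least $1$. One
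exists, since an edge $uv$ lies in $H_{\{u,v\}}$. The following is the main lemma
of this section.

\begin{lemma}\label{lem:cover}
Suppose that $G$ has a core. Let $A$ be a witness, and let $z$ be a fractional
cover of minimum total value $m$. Then the pieces that meet $A$ have total value
$m_A\ge m/20$.
\end{lemma}
\begin{proof}
Let $g(e)$ be the total value of the pieces that contain the edge $e$ and meet
$A$. Every edge incident with $A$ has $g(e)\ge1$. There is such an edge: a core
has no isolated vertex, so otherwise $E(G)$ would violate (W2). Thus $m_A\ge1$.

If $v\notin S$, then $H_S$ contains all edges at $v$ or none of them. Summing over
the non-isolated vertices gives
\[
\sum_v\Bigl(\max_{e\ni v}g(e)-\min_{e\ni v}g(e)\Bigr)\le b\,m_A.
\]
By averaging, there is a $\tau\in[1/2,1]$ for which $F=\{e:g(e)<\tau\}$ has
$|\partial F|\le2b\,m_A$. This set avoids $A$, so by Lemma~\ref{lem:split} it is
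covered by at most $18m_A$ pieces. All other edges are covered fractionally by
doubling $z$ on the pieces that meet $A$. Minimality of $m$ gives
$m\le18m_A+2m_A$.
\end{proof}

It remains to show how witnesses are maintained. For $S\subseteq V(H)$, the
\emph{profile} of $H$ on $S$ is the list of the numbers $\kappa_H(S_1,S_2)$ for
all $S_1,S_2\subseteq S$.

\begin{lemma}\label{lem:witness}
\begin{enumerate}
\item[(i)] Every solution is a witness.
\item[(ii)] If $A$ is a witness in $G$, then $A\setminus D$ is a witness in $G-D$,
for every vertex set $D$.
\item[(iii)] Let $A$ be a witness in $G$. Let $C,S$ be disjoint vertex sets with
$N(C)\subseteq S$, $|S|\le b$, and $S\cap A=\emptyset$. Suppose that
$H=G[C\cup S]$ contains at most $b$ vertices of every core, and that $H$ and
$H-A$ have the same profile on $S$. Then $A\setminus C$ is a witness in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
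We begin with an observation that holds in any graph $G$, for any vertex set $A$.
\begin{itemize}
\item[$(*)$] Let $W$ be a core, and let $F$ avoid $A$ with $|\partial F|\le b$.
No separation $(L,R)$ of $G-A$ of order at most $h$ has more than $11h$ vertices
of $W\cap\inn(F)$ in each of $L$ and $R$.
\end{itemize}
Otherwise, put $Q=\inn(F)\setminus R$. Its neighborhood lies in
$\partial F\cup(L\cap R)$ and so has size at most $10h$. Both $Q$ and its
complement contain more than $10h$ vertices of $W$. This is impossible for a
core.

(i) Property (W1) is Proposition~\ref{prop:tw}(i). If (W2) fails, then
$|W\cap\inn(F)|\ge391h$ by~\eqref{eq:gap}. A separation of $G-A$ of order at most
$h$ that balances this set contradicts $(*)$.

(ii) Property (W1) is inherited by restricting separations. Suppose that (W2)
fails in $G-D$ for $F$ and $W$. Let $W_0=W\cap\inn(F)$, with the interior taken in
$G-D$. Then $|W_0|\ge391h$, and $W$ is also a core of $G$.

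Put $t=\kappa_{G-A}(W_0,N_G(A))$. Take a separation $(L,R)$ of $G-A$ of order $t$
with $W_0\subseteq L$ and $N_G(A)\subseteq R$. The set $E(G[L])$ avoids $A$ and has
boundary of size at most $t$ in $G$. Every vertex of $W_0\setminus R$ is incident
with an edge of $F$, and this edge lies in $G[L]$. By~\eqref{eq:linear},
$391h-t\le9\max\{h,t\}$, and hence $t>39h$.

Take $t$ disjoint paths in $G-A$ from $W_0$ to $N_G(A)$, and balance their ends in
$N_G(A)$ using (W1). Each side of this separation contains at least $t/3-h>11h$
vertices of $W_0$. Its restriction to $G-D-A$ contradicts $(*)$ in $G-D$.

(iii) Let $T\subseteq N(A\setminus C)$. Since $A\setminus C$ is disjoint from
$C\cup S$, we have $T\subseteq N(A)\setminus C$. Let $(L,R)$ balance $T$ in $G-A$ as
in (W1). Equality of the profiles gives
\[
\kappa_H(S\cap L,S\cap R)=\kappa_{H-A}(S\cap L,S\cap R)\le|L\cap R\cap V(H)|.
\]
So $H$ has a separation $(L_H,R_H)$ of at most this order with
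$S\cap L\subseteq L_H$ and $S\cap R\subseteq R_H$. Then
$((L\setminus C)\cup L_H,\,(R\setminus C)\cup R_H)$ is a separation of
$G-(A\setminus C)$. It has order at most $h$ and balances $T$. This proves (W1).

For (W2), let $F$ avoid $A\setminus C$ with $|\partial F|\le b$. Let $F_0$ consist
of the edges of $F$ with no end in $C$. Then $F_0$ avoids $A$,
$\partial F_0\subseteq\partial F\cup S$, and $V(F)\subseteq V(F_0)\cup V(H)$.
By~\eqref{eq:linear}, a core has at most $18b+b=171h$ vertices in $V(F)$.
By~\eqref{eq:gap}, it has at most $b$.
\end{proof}

\section{The sampling scheme}\label{sec:sample}

A profile has exponentially many entries. We show that it can nevertheless change
only quadratically often. The link between determinants and disjoint paths used
below is classical~\cite{Mason,Lind}.

\begin{lemma}\label{lem:chain}
Let $H_0,H_1,\dots,H_p$ be graphs containing $S$, each obtained from the previous
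one by deleting vertices. If consecutive graphs have different profiles on $S$,
then $p\le|S|^2$.
\end{lemma}
\begin{proof}
Let $H$ be one of these graphs, with vertex set $V$. Let $M$ be the $V\times V$
matrix with a separate variable $\xi_{uv}$ for each ordered pair of adjacent
vertices, and zeros elsewhere. Put $N=(I-M)^{-1}=\sum_{i\ge0}M^i$, over the ring
$\mathbb Q[[\xi]]$ of formal power series. For $S_1,S_2\subseteq S$ of equal size,
Jacobi's identity gives
\[
\det N[S_1,S_2]=\pm\det\bigl((I-M)[V\setminus S_2,V\setminus S_1]\bigr)\big/\det(I-M).
\]
The nonzero terms of the numerator correspond to the bijections
$\pi\colon V\setminus S_2\to V\setminus S_1$ that send each vertex to itself or to
a neighbor. Different bijections give different monomials. Iterating such a
bijection from the vertices of $S_1$ yields $|S_1|$ disjoint $S_1$--$S_2$ paths.
Conversely, such paths yield a bijection: shift along the paths and fix all other
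vertices. Therefore $\det N[S_1,S_2]\ne0$ if and only if
$\kappa_H(S_1,S_2)=|S_1|$.

Let $\mathfrak p(H)$ be the kernel of the homomorphism
$\mathbb Q[y_{uv}:u,v\in S]\to\mathbb Q[[\xi]]$ given by $y_{uv}\mapsto N_{uv}$. It
is prime, because the target is a domain. Deleting vertices outside $S$ acts on
these entries by setting variables to zero, so
$\mathfrak p(H_i)\subseteq\mathfrak p(H_{i+1})$. Since the profile changes, some
sets $S_1,S_2$ of equal size are joined by $|S_1|$ disjoint paths in $H_i$ but not
in $H_{i+1}$. Their determinant shows that the inclusion is strict. The
polynomial ring has Krull dimension $|S|^2$, which bounds the length of this
chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
While the current graph has a core, the algorithm performs the following round.
It first computes a minimum fractional cover $z$, of value $m$, by linear
programming.

For each piece $H_S$ it computes sets $D_1,\dots,D_p$. Write
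$U_i=D_1\cup\dots\cup D_i$ and $U_0=\emptyset$. The set $D_i$ is a minimum-weight
subset of $C_S\setminus U_{i-1}$ whose deletion changes the profile of
$H_S-U_{i-1}$ on $S$. The sequence ends when no such subset exists. By
Lemma~\ref{lem:chain}, $p\le b^2$. To find $D_i$, enumerate $S_1,S_2\subseteq S$
and a set $Z$ of fewer than $\kappa_{H_S-U_{i-1}}(S_1,S_2)$ vertices. For each
choice, one minimum cut computation finds the lightest subset of
$C_S\setminus U_{i-1}$ that, together with $Z$, meets all $S_1$--$S_2$ paths in
$H_S-U_{i-1}$. This takes time $n^{O(h)}$.

Put $a_i=\max_{j\le i}w(D_j)$ and $a_{p+1}=\infty$. The piece offers the following
moves, each with a \emph{rate}.
\begin{itemize}
\item For $v\in S$, delete $v$. The rate is $z_S/w(v)$.
\item For $1\le i\le p$, delete $U_i$. The rate is $z_S(1/a_i-1/a_{i+1})$.
\end{itemize}
Let $\Omega$ be the sum of the rates over all pieces; we will see that
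$\Omega>0$. The algorithm performs one move, chosen with probability equal to its
rate divided by $\Omega$. Every round deletes a vertex. When no core remains, the
treewidth is less than $400h$, and we finish with Proposition~\ref{prop:finish}.
The running time is $O_\F(n^{O(\eta)})$.

For each piece,
\[
\sum_{i=1}^p\Bigl(\frac1{a_i}-\frac1{a_{i+1}}\Bigr)w(U_i)
=\sum_{i=1}^p\frac{w(D_i)}{a_i}\le b^2.
\]
Hence the expected weight deleted in a round is at most $(b^2+b)m/\Omega$.

For the analysis, we maintain a witness $A$ in the current graph, starting from
$X^\star$ and using Lemma~\ref{lem:witness}. Before each round, we apply
Lemma~\ref{lem:witness}(iii) to pieces for as long as this shrinks $A$. This is
permitted by~\eqref{eq:piece}.

\begin{claim}
The witness can be updated so that its expected loss of weight in the round is at
least $m/(20\Omega)$.
\end{claim}
\begin{proof}[Proof of Claim]
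Consider a piece $H_S$ with $z_S>0$ that meets $A$. By Lemma~\ref{lem:cover}, it
suffices to show that the sum, over its moves, of rate times loss is at least
$z_S$. This also shows that $\Omega>0$. If there is a vertex $v\in S\cap A$, the move
that deletes $v$ already contributes $z_S$.

Otherwise, put $a=w(A\cap C_S)>0$. Since $A$ could not be shrunk, deleting
$A\cap C_S$ changes the profile of $H_S$. So $p\ge1$ and $a_1\le a$. Let $i$ be the
largest index with $a_i\le a$. The moves $U_j$ with $j\ge i$ have total rate
$z_S/a_i\ge z_S/a$.

Consider one of these moves that has positive rate. Then either $j=p$, or
$a_{j+1}>a_j$ and so $w(D_{j+1})=a_{j+1}>a$. In both cases, no subset of
$C_S\setminus U_j$ of weight at most $a$ changes the profile of $H_S-U_j$. In
particular, the remaining part of $A\cap C_S$ does not. Apply
Lemma~\ref{lem:witness}(ii), and then Lemma~\ref{lem:witness}(iii) with
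$C=C_S\setminus U_j$. The condition on cores holds by~\eqref{eq:piece}, since every
core of the new graph is a core of the old one. Thus $A\setminus C_S$ is a witness
after the move, and the loss is $a$.
\end{proof}

Conditioned on any history, the expected cost of a round is therefore at most
$20(b^2+b)\le1800h^2$ times the expected loss of the witness. There are at most
$n$ rounds, and the total loss is at most $w(X^\star)=\opt$. Including the final
step, the solution has expected weight at most $(1800(\eta+1)^2+1)\,\opt$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:bond} closes the asymptotic gap between the known weighted and
unweighted ratios for bond covers. We have not optimized the constants, and for
$c\le3$ the specialized algorithms remain better. Going below $\log c$ would
require progress on an unweighted problem. In \textsc{$s$-Vertex Separator}, one
deletes vertices from a simple graph so that each component has at most $s$
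vertices. Every solution is an $s^2$-bond cover. By
Proposition~\ref{prop:finish}, a ratio $\alpha(c)$ for bond covers thus gives the
ratio $\alpha(s^2)+1$ for that problem, where the best ratio we know of is
$O(\log s)$~\cite{Lee,GLLMW}.

By the polynomial grid theorem~\cite{CC}, the ratio in Theorem~\ref{thm:tw} is
polynomial in the size of any planar graph excluded from $\F$. By Markov's
inequality, independent repetitions attain twice the stated ratio with high
probability. We do not know whether $O(\log\eta)$ is attainable for all weighted
classes of treewidth $\eta$. The only non-constant loss in our proof is the number
of profile changes in Lemma~\ref{lem:chain}. It also remains open whether the
algorithm of Theorem~\ref{thm:tw} can be made deterministic, or can be made to run
in time $O_\F(n^{O(1)})$.

\end{document}
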